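\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}

\begin{document}
\title{A Liouville criterion for $L^1$-stability in scalar convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the $L^1$-stable stationary solutions of scalar convection-diffusion equations, in every dimension and for a flux that is only measurable in space. A bounded stationary solution attracts its zero-mass perturbations if and only if the adjoint linearized equation has no nonconstant bounded solution. More generally, we compute the limit of the $L^1$-distance between any two bounded integrable perturbations of a bounded solution. The flux is $\mathcal C^{1,1}$ in the unknown, and we show that the criterion fails under any weaker modulus of continuity. The proof rests on an interaction inequality valid for every bounded drift.
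\end{abstract}

\section{Introduction}

This paper deals with the large time behaviour of the equation
\begin{equation}\label{eq}
\partial_tu+\dive(f(u,t,x))=\Delta u,\qquad t>0,\ x\in\R^d,\quad d\geq1 .
\end{equation}
The flux is a Borel function, differentiable in $u$. We assume that for every $R$ there is $C_R$ such that, for $|u|,|v|\leq R$ and all $(t,x)$,
\begin{equation}\label{H}\tag{H}
\begin{gathered}
|f(u,t,x)|+|\partial_uf(u,t,x)|\leq C_R,\\
|\partial_uf(u,t,x)-\partial_uf(v,t,x)|\leq C_R|u-v|.
\end{gathered}
\end{equation}
Solutions are defined by Duhamel's formula, and a \emph{bounded solution} is one that belongs to $L^\infty(\R_+\times\R^d)$. We write $L^1_0$ for the space of integrable functions with zero integral.

For a flux $f(u)$, the constants attract their perturbations in $L^1_0\cap L^\infty$. This is due to Freist\"uhler and Serre \cite{FS} for $d=1$ and to Serre \cite{S} for all $d$. Le Blanc, and then Dalibard, extended it to periodic media.

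\begin{theorem}[\cite{LB,D}]\label{known}
Let $f=f(u,x)$ be periodic in $x$ and let $w$ be a periodic stationary solution. Assume one of the following:
\begin{itemize}
\item $d=1$, $f\in\mathcal C^2(\R,\mathcal C^1(\R))$ and $\partial_uf$ is bounded;
\item $d\geq1$, $f\in W^{5,\infty}_{loc}$, some constant is a stationary solution, and $f$ satisfies the polynomial growth conditions of \cite{D}.
\end{itemize}
If $u(0)-w\in L^1_0\cap L^\infty$, then $\|u(t)-w\|_1\to0$ as $t\to\infty$.
\end{theorem}

Le Blanc obtains dispersion in $L^2$ from an entropy built on the family $(w_p)$ of periodic stationary solutions, and then counts sign changes. Dalibard homogenizes the equation in self-similar variables, which also gives the asymptotic profile when the mass is not zero. A general medium need have neither dispersion nor a homogenized equation. Our first result decides stability in any medium.

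\begin{theorem}\label{main}
Let $f=f(u,x)$ satisfy \eqref{H}, let $w$ be a bounded stationary solution and set $a(x)=\partial_uf(w(x),x)$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every bounded solution of $\Delta h+a\cdot\nabla h=0$ in $\R^d$ is constant.
\item Every bounded solution $u$ with $u(0)-w\in L^1_0$ satisfies
$$\lim_{t\to\infty}\|u(t)-w\|_1=0.$$
\item Any two bounded solutions $u,v$ with $u(0),v(0)\in w+L^1$ satisfy
$$\lim_{t\to\infty}\|u(t)-v(t)\|_1=\Big|\int_{\R^d}(u(0)-v(0))\Big|.$$
\end{enumerate}
\end{theorem}

We then say that $w$ is \emph{stable}. There is no smallness assumption. If $\partial_uf$ is bounded, as in \cite{LB}, every datum in $w+L^1\cap L^\infty$ gives a bounded solution (section \ref{semigroup}), and (ii) and (iii) extend by contraction to unbounded integrable perturbations.

The implication (i)$\Rightarrow$(iii) is a case of an exact formula. The formula also covers unstable solutions, and both the flux and the reference solution may depend on time.

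\begin{theorem}\label{formula}
Assume \eqref{H}. Let $w$ be a bounded solution of \eqref{eq}, set $a=\partial_uf(w,t,x)$, and let $\mathcal H^a$ be the space of bounded solutions of
$$\partial_th+a\cdot\nabla h+\Delta h=0\quad\text{in }\R_+\times\R^d.$$
Let $u,v$ be bounded solutions with $u(0),v(0)\in w(0)+L^1$. Then the limit
$$\Lambda(h)=\lim_{t\to\infty}\int_{\R^d}(u(t)-v(t))\,h(t)$$
exists for every $h\in\mathcal H^a$, and
$$\lim_{t\to\infty}\|u(t)-v(t)\|_1=\max\{\Lambda(h):h\in\mathcal H^a,\ |h|\leq1\}.$$
\end{theorem}

Condition (i) can be checked in many media.

\begin{theorem}\label{media}
In the setting of theorem \ref{main}, the following hold.
\begin{enumerate}[(a)]
\item If $a$ is periodic, then $w$ is stable.
\item If $d=1$, then $w$ is stable if and only if
\begin{equation}\label{scale}
\int_\R\exp\Big(-\int_0^xa\Big)dx=\infty.
\end{equation}
\item Let $f$ and $w$ be random, with $a(x,\omega)=\bar a(\tau_x\omega)$. Here $\bar a$ is bounded and $(\tau_x)_{x\in\R^d}$ is a measurable, measure preserving action on a probability space. Assume that $d=1$, or that $\Delta m=\dive(am)$ has a continuous weak solution $m(x,\omega)=\bar m(\tau_x\omega)>0$ with $\mathbb E\bar m=1$. Then $w$ is almost surely stable.
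\item In every dimension there is a smooth almost periodic flux for which $0$ is an unstable stationary solution.
\end{enumerate}
\end{theorem}

Part (a) gives the conclusion of theorem \ref{known} for bounded solutions under \eqref{H} alone. In (c), $m$ plays the role of $\partial_pw_p$. For instance, if $\dive_xf(k,x)=0$ for all $k$, one may take $w$ constant and $m=1$. No mixing or Diophantine condition is needed. For an almost periodic medium, (c) concerns almost every element of the hull, and (d) shows that exceptional elements occur.

Finally, the regularity in $u$ is optimal, already for $d=1$.

\begin{theorem}\label{sharp}
Let $F\in\mathcal C^1(\R)$ have a bounded derivative, with $F(0)=F'(0)=0$ and $F(u)/u^2\to+\infty$ as $u\to0$. There are a smooth bounded function $a$ satisfying \eqref{scale} and a datum in $\mathcal C_c^\infty(\R)\cap L^1_0$ for which the solution of
$$\partial_tu+\partial_x(a(x)u+F(u))=\partial_x^2u$$
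is bounded and does not tend to $0$ in $L^1$.
\end{theorem}

One may take $F(u)=\int_0^{|u|}\mu$, for any bounded concave modulus $\mu$ with $\mu(r)/r\to\infty$ as $r\to0$. For the flux $|u|^q$ with $q<2$, zero-mass solutions converging to $N$-waves were found in \cite{BKL}.

For a linear flux, theorem \ref{main} belongs to the classical theory of Markov operators \cite{L,De}; see \cite{R} for linear parabolic equations on the line. The difficulty is to control the nonlinear term for all times without knowing that $u-w$ decays. We do this with an estimate of the type
$$\int\!\!\int\rho^2|\nabla h|\,dx\,dt\leq C\|h\|_\infty,$$
where $\rho$ is a probability density solving a linear convection-diffusion equation and $h$ solves the adjoint equation. It comes from the growth of the bounded quantity $\iint\rho(x)\rho(x')|h(x)-h(x')|\,dx\,dx'$, in the spirit of the interaction functionals of Glimm and Bony \cite{B}. We deduce that two diffusions have the same behaviour at infinity when their drifts differ by $O(\rho)$. A finite-state relative of this fact is the cut-balance theorem of \cite{HT}. To reach large data we cut the mass into small pieces, an idea that we take from \cite{FS,LB}.

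Section 2 collects what we need on linear equations. Section 3 constructs the nonlinear semigroup and proves the interaction inequality. Theorems \ref{main} and \ref{formula} are proved in section 4, and theorems \ref{media} and \ref{sharp} in section 5.

\section{Linear equations with bounded drift}

A \emph{drift} is a Borel vector field $c(t,x)$ with $|c|\leq B$. Unless otherwise stated, constants $C$ depend only on $d$ and $B$. We set
$$L^c=\partial_t+c\cdot\nabla+\Delta,\qquad K^t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}.$$
We use the following classical facts \cite{A,K,SV}.

The diffusion with generator $c\cdot\nabla+\Delta$ is a well defined Markov process $X$ with continuous paths. Its law given $X_s=y$ is denoted by $\bP^c_{s,y}$. Its transition density $\Gamma^c(s,y;t,x)$ is the fundamental solution of
\begin{equation}\label{lin}
\partial_tz+\dive(cz)=\Delta z .
\end{equation}
For bounded $b$, the function $P^c_{s,t}b=\int b(y)\Gamma^c(s,y;t,\cdot)\,dy$ is the only solution with $z(s)=b$ that is bounded on finite time intervals. The operators $P^c_{s,t}$ preserve positivity and mass, and are contractions of $L^1$.

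A continuous function $\phi$ on $[s,T]\times\R^d$ is \emph{admissible} if it belongs to $W^{1,2}_{q,loc}$ for all $q<\infty$ and $\phi$, $\nabla\phi$, $\partial_t\phi+\Delta\phi$ are bounded. For bounded $U,G$ and $g\in\mathcal C_b^\infty$, the problem $L^c\phi=U\phi+G$, $\phi(T)=g$ has an admissible solution. The It\^o--Krylov formula applies to admissible functions. In particular, for $t<t'$,
\begin{equation}\label{ito}
\phi(t,y)=\int\Gamma^c(t,y;t',x)\phi(t',x)\,dx-\int_t^{t'}\!\!\int\Gamma^c(t,y;r,x)L^c\phi(r,x)\,dx\,dr.
\end{equation}

We need Gaussian bounds with the exact constant in the exponent. They are known, and we recall the argument.

\begin{lemma}\label{gauss}
For $0<r=t-s\leq T_0$ there is $C=C(d,B,T_0)$ such that
\begin{gather}
C^{-1}e^{-B|x-y|/2}\leq\frac{\Gamma^c(s,y;t,x)}{K^r(x-y)}\leq Ce^{B|x-y|/2},\label{G1}\\
|\nabla_y\Gamma^c(s,y;t,x)|\leq Cr^{-1/2}K^{2r}(x-y).\label{G2}
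\end{gather}
\end{lemma}

\begin{proof}
For $x=y$, \eqref{G1} is contained in Aronson's bounds \cite{A}. In general, take $(s,y)=(0,0)$, fix $\xi\in\R^d$ and write
$$\Gamma^c(0,0;t,x)=e^{-\xi\cdot x/2+|\xi|^2t/4}\,z(t,x-\xi t),\qquad\tilde c(t,x)=c(t,x+\xi t).$$
Then $z$ is the fundamental solution of $\partial_tz+\dive(\tilde cz)=\Delta z+\frac12(\xi\cdot\tilde c)z$. By comparison, $z/\Gamma^{\tilde c}(0,0;\cdot)$ lies between $e^{-B|\xi|t/2}$ and $e^{B|\xi|t/2}$. The choice $\xi=x/r$ and the diagonal bounds for $\Gamma^{\tilde c}$ give \eqref{G1}.

For \eqref{G2}, expand $\Gamma^c$ in its Duhamel series in the variables $(s,y)$, treating $c\cdot\nabla$ as the perturbation. Since $|\nabla K^r|\leq Cr^{-1/2}K^{2r}$ and $K^{2r}*K^{2r'}=K^{2(r+r')}$, the gradient of the term of order $n$ is at most $C^{n+1}(n!)^{-1/2}r^{(n-1)/2}K^{2r}(x-y)$. We sum over $n\geq0$.
\end{proof}

From \eqref{G1} with $T_0=1$ and the contraction in $L^1$, we get
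\begin{equation}\label{sup}
\|P^c_{s,t}b\|_\infty\leq\begin{cases}C\|b\|_\infty&\text{if }t\leq s+1,\\ C\|b\|_1&\text{if }t\geq s+1.\end{cases}
\end{equation}

Let $\mathcal H^c$ be the space of bounded continuous solutions of $L^ch=0$ on $\R_+\times\R^d$ that lie in $W^{1,2}_{q,loc}$ for all $q<\infty$. Equivalently, $h$ is bounded and $h(s,y)=\int\Gamma^c(s,y;t,x)h(t,x)\,dx$ whenever $s<t$. By \eqref{G2}, $|\nabla h|\leq C\|h\|_\infty$. The next lemma is also classical in substance \cite{L,De}.

\begin{lemma}\label{dual}
\begin{enumerate}[(i)]
\item Let $z(t)=P^c_{0,t}b$ with $b\in L^1$. There is $h\in\mathcal H^c$ with $|h|\leq1$ such that $\int z(t)h(t)=\lim_{T\to\infty}\|z(T)\|_1$ for all $t$.
\item If $c$ is invariant under the translation by $(\tau,\xi)\in\R_+\times\R^d$, then so is every $h\in\mathcal H^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h_T(t,y)=\int\Gamma^c(t,y;T,x)\sgn z(T,x)\,dx$. Then $|h_T|\leq1$ and $\int z(t)h_T(t)=\|z(T)\|_1$ for $t<T$. Choose a sequence $T\to\infty$ along which $h_T(n)$ converges weakly-$*$ for every integer $n$. Then $h_T$ converges pointwise, and its limit has the required properties.

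(ii) The function $g=h(\cdot+\tau,\cdot+\xi)-h$ belongs to $\mathcal H^c$. Let $g(t_n,x_n)\to S=\sup g$. For $r>0$,
$$S-g(t_n,x_n)=\int\Gamma^c(t_n,x_n;t_n+r,x)\,(S-g(t_n+r,x))\,dx.$$
The lower bound in \eqref{G1} and the bound on $\nabla g$ give $g(t_n+r,x_n+x)\to S$ for every $r>0$ and $x$. The sum of $g(t_n+1+k\tau,x_n+k\xi)$ over $0\leq k<N$ telescopes, so $NS\leq2\|h\|_\infty$ for all $N$. Hence $g\leq0$, and the same argument applies to $-h$.
\end{proof}

\section{The nonlinear semigroup}

\subsection{Existence and bounds}\label{semigroup}

\begin{proposition}\label{exist}
Let $F(u,t,x)$ be a Borel flux, uniformly Lipschitz in $u$, with $F(0,\cdot,\cdot)$ bounded. Every datum in $L^\infty$ gives a unique solution of $\partial_tu+\dive F(u,t,x)=\Delta u$ that is bounded on finite time intervals. If $u,v$ are two solutions and $c$ is a drift with $F(u,\cdot)-F(v,\cdot)=c\,(u-v)$, then
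\begin{equation}\label{secant}
u(t)-v(t)=P^c_{0,t}(u(0)-v(0)).
\end{equation}
In particular, comparison, $L^1$-contraction and conservation of mass hold.
\end{proposition}

\begin{proof}
Since $\|\nabla K^t\|_1\leq Ct^{-1/2}$, the map
$$u\mapsto K^t*u(0)-\int_0^t\nabla K^{t-s}*F(u(s),s,\cdot)\,ds$$
is a contraction of $L^\infty((0,T)\times\R^d)$ for some $T$ depending only on $d$ and the Lipschitz constant. Iteration gives the solution. The difference $u-v$ solves \eqref{lin}, which gives \eqref{secant}. The difference quotient of $F$ always provides such a drift $c$.
\end{proof}

Under \eqref{H}, the proposition applies to bounded solutions after truncating $f$ outside their range. We then use the drift
$$c[u,v]=\int_0^1\partial_uf(v+\theta(u-v),t,x)\,d\theta.$$
Let $w$ be a bounded solution and $u(0)=w(0)+b$ with $b\in L^1\cap L^\infty$. If $\partial_uf$ is bounded, \eqref{secant} and \eqref{sup} give
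\begin{equation}\label{bounded}
\sup_{t\geq0}\|u(t)-w(t)\|_\infty\leq C(\|b\|_1+\|b\|_\infty).
\end{equation}
Under \eqref{H} alone, a solution satisfying \eqref{bounded} exists when $\|b\|_1+\|b\|_\infty$ is small. To see this, truncate $f$ for $|u|>\|w\|_\infty+1$.

\subsection{Interaction inequality}

A \emph{$c$-density} on $(s,T]$ is a family of probability densities such that $\rho(t')=P^c_{t,t'}\rho(t)$ for $s<t<t'\leq T$. It is positive by \eqref{G1}. If $\rho_i$ is a $c_i$-density for $i=1,2$, then $(\rho_1+\rho_2)/2$ is a density for the drift $(c_1\rho_1+c_2\rho_2)/(\rho_1+\rho_2)$, which is at each point a convex combination of $c_1$ and $c_2$. By \eqref{ito}, for admissible $\phi$,
\begin{equation}\label{balance}
\Big|\int_s^T\!\!\int\rho\,L^c\phi\Big|\leq\osc\phi:=\sup\phi-\inf\phi.
\end{equation}
We set
$$\hat\rho=\min(\rho,1),\qquad I(\rho,\phi)=\int_s^T\!\!\int\rho\,\hat\rho\,|\nabla\phi|\,dx\,dt<\infty.$$
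The point of the next estimate is that its constant does not depend on $T-s$.

\begin{proposition}\label{inter}
If $\rho$ is a $c$-density on $(s,T]$ and $\phi$ is admissible, then
$$I(\rho,\phi)\leq C\Big(\osc\phi+\int_s^T\!\!\int\rho\,(L^c\phi)^-\Big).$$
\end{proposition}

\begin{proof}
We may assume $\inf\phi=0$ and $\sup\phi=1$. Let $\mathcal E(t)=\int\rho(t)|L^c\phi(t)|$. By \eqref{balance}, $\int_s^T\mathcal E\leq1+2\iint\rho(L^c\phi)^-$, so it suffices to prove $I(\rho,\phi)\leq C(1+\int_s^T\mathcal E)$.

Since $L^c(\phi^2)=2\phi L^c\phi+2|\nabla\phi|^2$, \eqref{balance} gives $2\iint\rho|\nabla\phi|^2\leq1+2\int_s^T\mathcal E$. As $|\nabla\phi|\leq1+|\nabla\phi|^2$, this bounds the contribution of any set of times of measure at most $9$. It remains to treat the interval $(s+8,T-1)$.

Fix $t\in(s,T-9)$. For $j\in\mathbb Z^d$, let $Y_j=j+[0,1)^d$, $m_j=\int_{Y_j}\rho(t)$ and $K^r_j=K^r(\cdot-j)$. By \eqref{G1} there is $\gamma=\gamma(d,B)>0$ such that
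\begin{equation}\label{lower}
\Gamma^c(t,y;t+8+r,\cdot)\geq\gamma K_j^7\qquad(y\in Y_j,\ 0\leq r\leq1).
\end{equation}
The upper bound in \eqref{G1} gives $\rho(t+8,x)\leq C\sum_jm_je^{-|x-j|^2/36}$. Writing $\frac1{36}=\frac1{40}+\frac1{360}$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{upper}
\rho(t+8)^2\leq C\sum_jm_j^2K_j^5.
\end{equation}

We now introduce the functional
$$Q(t)=\iint\rho(t,x)\rho(t,x')\,|\phi(t,x)-\phi(t,x')|\,dx\,dx'\in[0,1].$$
Put $\psi=\phi(t+9)$, $\Gamma_y=\Gamma^c(t,y;t+9,\cdot)$, $\tilde\psi(y)=\int\Gamma_y\psi$ and
$$D_j=\iint K_j^7(x)K_j^7(x')\,|\psi(x)-\psi(x')|\,dx\,dx'.$$
We claim that for all $y,y'$,
\begin{multline}\label{gain}
\iint\Gamma_y(x)\Gamma_{y'}(x')|\psi(x)-\psi(x')|\,dx\,dx'\\
\geq|\tilde\psi(y)-\tilde\psi(y')|+\gamma^2\sum_j\mathbf 1_{Y_j}(y)\mathbf 1_{Y_j}(y')D_j.
\end{multline}
If $y,y'$ lie in different cubes, this is the triangle inequality. If both lie in $Y_j$, the kernel $\Gamma_y\otimes\Gamma_{y'}-\gamma^2K_j^7\otimes K_j^7$ is nonnegative by \eqref{lower}. Its integral against $\psi(x)-\psi(x')$ is still $\tilde\psi(y)-\tilde\psi(y')$, because the subtracted term is symmetric. The triangle inequality for this kernel gives \eqref{gain}.

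By \eqref{ito}, $\int\rho(t)|\tilde\psi-\phi(t)|\leq\int_t^{t+9}\mathcal E$. Integrating \eqref{gain} against $\rho(t,y)\rho(t,y')$, we obtain
\begin{equation}\label{growth}
\gamma^2\sum_jm_j^2D_j\leq Q(t+9)-Q(t)+2\int_t^{t+9}\mathcal E.
\end{equation}

Next we bound the gradient in terms of $D_j$. Let $k_j=\int K_j^7\psi$, so that $\int K_j^7|\psi-k_j|\leq D_j$. Formula \eqref{ito} for $\phi-k_j$ and estimate \eqref{G2} give
$$|\nabla\phi(t+8)|\leq CK^2*|\psi-k_j|+C\int_0^1r^{-1/2}K^{2r}*|L^c\phi(t+8+r)|\,dr.$$
Since $K^5*K^{2r}\leq CK^7$ for $0<r\leq1$, it follows that
$$\int K_j^5|\nabla\phi(t+8)|\leq CD_j+C\int_0^1r^{-1/2}\int K_j^7|L^c\phi(t+8+r)|\,dx\,dr.$$
We multiply by $m_j^2$ and sum over $j$. By \eqref{lower} and $m_j\leq1$, we have $\gamma\sum_jm_j^2K_j^7\leq\rho(t+8+r)$. Together with \eqref{upper} and \eqref{growth}, this yields
\begin{multline*}
\int\rho(t+8)^2|\nabla\phi(t+8)|\leq C\Big(Q(t+9)-Q(t)+2\int_t^{t+9}\mathcal E\Big)\\
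+C\int_0^1r^{-1/2}\mathcal E(t+8+r)\,dr.
\end{multline*}
Integrate over $t\in(s,T-9)$. The integral of $Q(t+9)-Q(t)$ is at most $9$, and the other terms are at most $C\int_s^T\mathcal E$.
\end{proof}

We now allow the density, the test function and the diffusion to have different drifts.

\begin{proposition}\label{large}
Let $\kappa\geq0$, let $\sigma$ be a $c_0$-density on $(s,T]$, and let $c,c'$ be drifts with $|c-c_0|\leq\kappa\hat\sigma$ and $|c'-c_0|\leq\kappa\hat\sigma$. If $\phi$ is admissible and $L^c\phi\geq0$, then for all $t\in[s,T)$ and $y\in\R^d$,
$$\bE^{c'}_{t,y}\int_t^T(\hat\sigma|\nabla\phi|)(r,X_r)\,dr\leq C_\kappa\osc\phi,$$
where $C_\kappa$ depends only on $d$, $B$ and $\kappa$.
\end{proposition}

\begin{proof}
(1) \emph{Reduction.} Consider the following assertion, with a constant depending only on $d,B,\lambda$.
\begin{quote}
$(A_\lambda)$ If $\rho$ is an $e$-density on $(s,T]$, $|e-c|\leq\lambda\hat\rho$ and $L^c\phi\geq0$, then $I(\rho,\phi)\leq C(\lambda)\osc\phi$.
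\end{quote}
The proposition follows from $(A_{4\kappa})$, applied on $(t,T]$ to $\rho=\frac12(\Gamma^{c'}(t,y;\cdot)+\sigma)$. Indeed, the drift $e$ of $\rho$ satisfies $|e-c|\leq2\kappa\hat\sigma\leq4\kappa\hat\rho$, and $\Gamma^{c'}\hat\sigma\leq4\rho\hat\rho$.

\smallskip\noindent
(2) \emph{Small perturbations.} In the setting of $(A_\lambda)$ we have $(L^e\phi)^-\leq\lambda\hat\rho|\nabla\phi|$. Proposition \ref{inter} gives
$$I(\rho,\phi)\leq C\osc\phi+C\lambda I(\rho,\phi),$$
which proves $(A_\lambda)$ for small $\lambda$. Hence there are $\kappa_0>0$ and $C_0$ such that the proposition holds for $\kappa\leq\kappa_0$ with the constant $C_0$. We choose them to work for all drifts bounded by $3B$, and such that $2\kappa_0C_0\leq1$.

Define the seminorm
$$[\phi]_c=\inf\{\osc\phi_1+\osc\phi_2:\ \phi=\phi_1-\phi_2,\ \phi_i\text{ admissible},\ L^c\phi_i\geq0\}.$$
If $c,c'$ are as in the proposition with $\kappa\leq\kappa_0$, then
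\begin{equation}\label{norms}
[\phi]_{c'}\leq3[\phi]_c.
\end{equation}
To see this, it suffices to show that $[\phi]_{c'}\leq3\osc\phi$ when $L^c\phi\geq0$. Solve $L^{c'}\psi=|c-c'||\nabla\phi|$ with $\psi(T)=0$. By \eqref{ito} and the case just proved, $-\osc\phi\leq\psi\leq0$. Both $L^{c'}\psi$ and $L^{c'}(\phi+\psi)$ are nonnegative, so the decomposition $\phi=(\phi+\psi)-\psi$ gives the bound.

\smallskip\noindent
(3) \emph{Proof of $(A_\lambda)$ for every $\lambda$.} Assume $\inf\phi=0$ and $\sup\phi=1$. Then $L^e(\phi^2)\geq|\nabla\phi|^2-4B^2$, so by \eqref{balance} the first unit of time contributes at most $C$ to $I(\rho,\phi)$. We may therefore replace $s$ by $s+1$ and assume, by \eqref{sup}, that $\rho(t)=P^e_{s,t}\rho(s)$ with $0<\rho(s)\leq C$.

We split $\rho$ into thin layers by means of an auxiliary nonlinear equation. Consider the flux
$$F(z,t,x)=c\,z+(e-c)\frac{z^2}{\rho(t,x)}\qquad\text{for }0\leq z\leq\rho(t,x),$$
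extended continuously by constants in $z$ outside this interval. It is $3B$-Lipschitz in $z$, and both $0$ and $\rho$ solve the corresponding equation. For $0\leq k\leq n$, let $v_k$ be the solution with $v_k(s)=\frac kn\rho(s)$. By proposition \ref{exist}, $0=v_0\leq v_1\leq\dots\leq v_n=\rho$. Set
$$e_{2k}=c+(e-c)\frac{2v_k}\rho,\qquad e_{2k-1}=c+(e-c)\frac{v_{k-1}+v_k}\rho.$$
These drifts are bounded by $3B$, and $e_0=c$. By \eqref{secant},
$$\rho_k(t):=n(v_k-v_{k-1})(t)=P^{e_{2k-1}}_{s,t}\rho(s).$$
So $\rho_k$ is an $e_{2k-1}$-density, and \eqref{sup} gives $\rho_k\leq C_1\hat\rho_k$ with $C_1=C_1(d,B)$. Fix an integer $n>\lambda C_1/\kappa_0$. Then
$$|e_{2k}-e_{2k-1}|=|e_{2k-1}-e_{2k-2}|\leq\lambda\rho_k/n\leq\kappa_0\hat\rho_k.$$
Repeated use of \eqref{norms} gives $[\phi]_{e_i}\leq3^i$. By proposition \ref{inter},
$$I(\rho_k,\phi)\leq C[\phi]_{e_{2k-1}}\leq C9^n.$$
Finally $\rho\hat\rho\leq\rho^2\leq\frac1n\sum_k\rho_k^2\leq\frac{C_1}n\sum_k\rho_k\hat\rho_k$, so $I(\rho,\phi)\leq C9^n$.
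\end{proof}

\section{Large time behaviour: proof of theorems \ref{main} and \ref{formula}}

The proof has four steps. (1) We compare Feynman--Kac functionals of nearby drifts. (2) We deduce that the same functions converge along the paths of two diffusions whose drifts differ by $O(\hat\sigma)$. (3) We apply this to $a$ and $c[u,v]$, which gives theorem \ref{formula}. (4) We deduce theorem \ref{main}.

In the first two steps, $\sigma$ is a $c_0$-density on $(0,\infty)$, $\kappa\geq0$ is arbitrary, and $\mathcal D$ is the convex set of drifts $c$ with $|c|\leq B$ and $|c-c_0|\leq\kappa\hat\sigma$.

\begin{proof}
(1) Let $c,c'\in\mathcal D$ satisfy $|c-c'|\leq\varepsilon\hat\sigma$. Let $U\geq0$ be bounded and Borel, let $g\in\mathcal C_b^\infty$ with $0\leq g\leq1$, and set
$$\Phi=g(X_T)\exp\Big(-\int_s^TU(r,X_r)\,dr\Big).$$
We claim that
\begin{equation}\label{FK}
|\bE^{c'}_{s,y}\Phi-\bE^c_{s,y}\Phi|\leq C_\kappa\varepsilon.
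\end{equation}
Let $\phi$ solve $L^c\phi=U\phi$ with $\phi(T)=g$. By the Feynman--Kac formula, $\phi(s,y)=\bE^c_{s,y}\Phi$ and $0\leq\phi\leq1$. Hence $L^c\phi\geq0$. It\^o's formula under $\bP^{c'}_{s,y}$ gives
$$\bE^{c'}_{s,y}\Phi-\phi(s,y)=\bE^{c'}_{s,y}\int_s^Te^{-\int_s^tU(r,X_r)dr}\,\big((c'-c)\cdot\nabla\phi\big)(t,X_t)\,dt,$$
and \eqref{FK} follows from proposition \ref{large}.

\smallskip\noindent
(2) Let $\phi$ be bounded and continuous on $\R_+\times\R^d$. We say that $\phi$ \emph{converges along $c$} if, for all $(s,y)$, $\phi(t,X_t)$ converges $\bP^c_{s,y}$-almost surely as $t\to\infty$. We say that $\phi$ \emph{vanishes along $c$} if moreover the limit is almost surely $0$.

\begin{lemma}\label{paths}
Neither property depends on the choice of $c\in\mathcal D$.
\end{lemma}

\begin{proof}
For an open subset $O$ of $\R_+\times\R^d$, let $R(O)$ be the event that $(t,X_t)\in O$ for arbitrarily large $t$. Say that $c$ \emph{separates} $O_1$ and $O_2$ if $R=R(O_1)\cap R(O_2)$ is $\bP^c_{s,y}$-null for all $(s,y)$. Then $\phi$ converges along $c$ if and only if $c$ separates $\{\phi<\alpha\}$ and $\{\phi>\beta\}$ for all rationals $\alpha<\beta$. It vanishes along $c$ if and only if $c$ separates $\{|\phi|>1/n\}$ from itself for all $n$. So it suffices to show that if $c\in\mathcal D$ separates $O_1$ and $O_2$, then so does any $c'\in\mathcal D$. By subdividing the segment $[c,c']$, we may assume $|c-c'|\leq\varepsilon\hat\sigma$ with $C_\kappa\varepsilon\leq1/4$.

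A continuous path that visits an open set spends a positive time in it. Therefore
$$\mathbf 1_{R(O)}=1-\lim_{N\to\infty}\lim_{T\to\infty}\lim_{\lambda\to\infty}\exp\Big(-\lambda\int_N^T\mathbf 1_O(t,X_t)\,dt\Big).$$
By \eqref{FK}, $|\bP^{c'}_{s,y}(R(O))-\bP^c_{s,y}(R(O))|\leq1/4$. Since $c$ separates $O_1$ and $O_2$, we have $\bP^c_{s,y}(R(O_1))+\bP^c_{s,y}(R(O_2))\leq1$. Thus, for all $(s,y)$,
$$\bP^{c'}_{s,y}(R)\leq\tfrac12\big(\bP^{c'}_{s,y}(R(O_1))+\bP^{c'}_{s,y}(R(O_2))\big)\leq\tfrac34.$$
Now $R$ is a tail event. By the Markov property and L\'evy's zero-one law, $\bP^{c'}_{t,X_t}(R)\to\mathbf 1_R$ almost surely under $\bP^{c'}_{s,y}$. Hence $\mathbf 1_R\leq3/4$ almost surely, and $R$ is null.
\end{proof}

\noindent
(3) We prove theorem \ref{formula}. Apply \eqref{H} with a common bound $R$ for $u,v,w$, and let $B=C_R$. Write
$$|u(0)-w(0)|+|v(0)-w(0)|=M\sigma_0,$$
where $\sigma_0$ is a probability density, and set
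$$\sigma(t)=\tfrac12\big(P^{c[u,w]}_{0,t}\sigma_0+P^{c[v,w]}_{0,t}\sigma_0\big).$$
This is a $c_0$-density, where $c_0$ is a pointwise convex combination of $c[u,w]$ and $c[v,w]$. By \eqref{secant}, $|u-w|$ and $|v-w|$ are at most $2M\sigma$. By \eqref{H}, each of $c[u,w]$, $c[v,w]$, $c_0$ and $c:=c[u,v]$ differs from $a$ by at most $2BM\sigma$. So $a$ and $c$ belong to $\mathcal D$ for $\kappa=\max(4BM,2B)$.

Let $z=u-v$. By \eqref{secant}, for every bounded continuous $\phi$,
\begin{equation}\label{pair}
\int z(t)\phi(t)=\int z(0,y)\,\bE^c_{0,y}\phi(t,X_t)\,dy.
\end{equation}
Every $h\in\mathcal H^a$ converges along $a$, because $h(t,X_t)$ is then a bounded martingale. By lemma \ref{paths} it converges along $c$, so $\Lambda(h)$ exists by \eqref{pair} and dominated convergence. Clearly $\Lambda(h)\leq\ell:=\lim\|z(t)\|_1$ when $|h|\leq1$.

Conversely, lemma \ref{dual}(i) provides $h^c\in\mathcal H^c$ with $|h^c|\leq1$ and $\int z(t)h^c(t)=\ell$ for all $t$. This function converges along $c$, hence along $a$. Define
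$$h(s,y)=\bE^a_{s,y}\Big[\lim_{t\to\infty}h^c(t,X_t)\Big].$$
Then $|h|\leq1$, and $h\in\mathcal H^a$ by the Markov property. By the martingale convergence theorem, $h-h^c$ vanishes along $a$. By lemma \ref{paths} it vanishes along $c$. Formula \eqref{pair} with $\phi=h-h^c$ gives $\Lambda(h)=\ell$, and theorem \ref{formula} is proved.

\smallskip\noindent
(4) We prove theorem \ref{main}. By lemma \ref{dual}(ii), the elements of $\mathcal H^a$ do not depend on $t$. So (i) says that $\mathcal H^a$ consists of the constants, and theorem \ref{formula} gives (iii). The choice $v=w$ in (iii) gives (ii).

It remains to show that (ii) implies (i). In this step constants depend on $f$ and $w$. Let $b\neq0$ with $\delta=\|b\|_1+\|b\|_\infty$ small, and let $u$ be the bounded solution with $u(0)=w+b$. Take $c_0=c=c[u,w]$ and $\sigma(t)=P^c_{0,t}|b|/\|b\|_1$. By \eqref{secant} and \eqref{bounded},
$$|c-a|\leq C|u-w|\leq C\delta\hat\sigma.$$
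So \eqref{FK} with $U=0$ gives $\|\Gamma^c(0,y;t,\cdot)-\Gamma^a(0,y;t,\cdot)\|_1\leq C\delta$ for all $t$ and $y$. It follows that
\begin{equation}\label{linearization}
\sup_{t\geq0}\|u(t)-w-P^a_{0,t}b\|_1\leq C\|b\|_1(\|b\|_1+\|b\|_\infty).
\end{equation}
If (i) fails, take a nonconstant solution $h$ with $|h|\leq1$, and $b_0\in\mathcal C_c^\infty\cap L^1_0$ with $\int b_0h>0$. For all $t$ we have $\|P^a_{0,t}b_0\|_1\geq\int hP^a_{0,t}b_0=\int b_0h$. With $b=\varepsilon b_0$, \eqref{linearization} yields
$$\inf_{t\geq0}\|u(t)-w\|_1\geq\varepsilon\int b_0h-O(\varepsilon^2).$$
This is positive for small $\varepsilon$, so (ii) fails.
\end{proof}

\section{Examples: proof of theorems \ref{media} and \ref{sharp}}

\subsection{Periodic, almost periodic and random media}

\begin{proof}[Proof of theorem \ref{media}]
In each case we examine condition (i). Let $h$ be a solution of $\Delta h+a\cdot\nabla h=0$ with $|h|\leq1$.

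(a) By lemma \ref{dual}(ii), $h$ is periodic, so it attains its maximum. Since $\Gamma^a>0$, it is constant.

(b) With $A(x)=\int_0^xa$, the solutions of $h''+ah'=0$ are the functions $\alpha+\beta\int_0^xe^{-A}$. A nonconstant one is bounded exactly when \eqref{scale} fails.

(c) First let $d=1$, and let $J(\omega)\in(0,\infty]$ be the integral in \eqref{scale}. We have $J(\tau_x\omega)=e^{A(x,\omega)}J(\omega)$, so $\int_\R J(\tau_x\omega)^{-1}dx\leq1$. Taking expectations, we find $\mathbb E[J^{-1}]=0$. Thus \eqref{scale} holds almost surely.

When $m$ exists we use the entropy method of Avez and Kaimanovich--Vershik, in the form given for stationary environments in \cite{BDKY}. Write $p_n(x,y)=\Gamma^a(0,x;n,y)$. Nonnegative solutions of \eqref{lin} are determined by their data \cite{A}, so $\int m(x)p_1(x,0)\,dx=m(0)$. By translation invariance, for every bounded random variable $G$,
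\begin{equation}\label{stat}
\mathbb E\Big[\bar m\int p_1(0,x)G(\tau_x\omega)\,dx\Big]=\mathbb E\Big[G\int m(-x)p_1(-x,0)\,dx\Big]=\mathbb E[\bar mG].
\end{equation}
Let $H_n(\omega)=-\int p_n(0,y)\log p_n(0,y)\,dy$ for $n\geq1$. We have $p_n\leq C$ and $\int|y|p_n(0,y)\,dy\leq Cn$. Gibbs' inequality with the density proportional to $e^{-|y|/n}$ then gives $-C\leq H_n\leq C+d\log n$. Set $\delta_n(x)=\|p_n(x,\cdot)-p_{n+1}(0,\cdot)\|_1$, which is nonincreasing in $n$. By \eqref{stat} and Pinsker's inequality,
\begin{align*}
\mathbb E[\bar m(H_{n+1}-H_n)]&=\mathbb E\Big[\bar m\iint p_1(0,x)p_n(x,y)\log\frac{p_n(x,y)}{p_{n+1}(0,y)}\,dy\,dx\Big]\\
&\geq\frac12\,\mathbb E\Big[\bar m\int p_1(0,x)\delta_n(x)^2dx\Big].
\end{align*}
Since $\mathbb E[\bar mH_n]=o(n)$, we get $\delta_n(x)\to0$ for almost every $(\omega,x)$. As $|h(x)-h(0)|\leq\delta_n(x)$ for every $h$ as above, (i) holds almost surely.

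(d) Take $f(u,x)=(\alpha(x_1)u,0,\dots,0)+F(u)$, where $F$ is any smooth flux with $F'(0)=0$ and $\alpha(r)=\sum_{k\geq1}2^{-k/2}\sin(2^{-k}r)$. For $|r|\geq2$, keeping only the term with $1\leq2^{-k}|r|<2$, we get
$$A(r):=\int_0^r\alpha=\sum_{k\geq1}2^{k/2}(1-\cos(2^{-k}r))\geq(1-\cos1)\sqrt{|r|/2}.$$
So $\int_0^{x_1}e^{-A}$ is a bounded nonconstant solution, and (i) fails for $w=0$.
\end{proof}

\subsection{Optimality of the regularity}

We choose a drift for which the integral \eqref{scale} diverges very slowly, and we build a subsolution for the primitive of $u$. Constants now depend on the functions being constructed.

\begin{proof}[Proof of theorem \ref{sharp}]
Choose $R_1\geq2$ and $R_{n+1}\geq2R_n$ such that $F(p)\geq2(n+2)^2p^2$ for $|p|\leq e^{-R_n/8}$. For $r\geq0$, set
$$\psi(r)=\sum_{n\geq1}(1-e^{-r/R_n}).$$
This function is smooth, increases to infinity, and satisfies $0\leq-\psi''\leq\psi'/2$. Also $\psi\leq n+2$ on $[R_n,R_{n+1}]$. Hence, for large $t$,
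\begin{equation}\label{Flarge}
F(p)\geq2\psi(\log t)^2p^2\qquad\text{if }|p|\leq t^{-1/8}.
\end{equation}

Let $N(y)=1/\psi'(\log y)$ for $y\geq1$. Then $0\leq yN'\leq N/2$, so $N(y)\leq C\sqrt y$. Solve $q'=\sqrt{qN(q)}$ on $[1,\infty)$ with $q(1)=2$, and extend $q$ to a smooth even function $q\geq1$ on $\R$. We have $q\to\infty$ at infinity and $(q')^2\leq Cq^{3/2}$. Let $a$ be smooth, odd, and equal to $q''/q'$ for $|x|\geq1$. There $0\leq q''\leq N(q)$, so $|a|\leq\sqrt{N(q)/q}$ is bounded. Condition \eqref{scale} holds, because
$$\int_1^\infty\frac{dx}{q'(x)}=\int_2^\infty\frac{dy}{yN(y)}=\int_{\log2}^\infty\psi'=\infty.$$

Put $C_*=3+\sup|q''-aq'|$ and
$$\eta(t)=\frac1{tN(t)\psi(\log t)^2},\qquad Z(t,x)=\frac12+\frac{C_*}{\psi(\log t)}-\eta(t)q(x).$$
The derivative of $1/\psi(\log t)$ is $-\eta$. For $t\geq t_0$ with $t_0$ large, we have $\eta\leq1/t$ and
$$-t\eta'/\eta=\big(1-\psi''/\psi'+2\psi'/\psi\big)(\log t)\leq2.$$
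Consequently
\begin{equation}\label{Z1}
\partial_tZ+a\partial_xZ-\partial_x^2Z\leq-3\eta+2\eta q/t.
\end{equation}
We claim that, after increasing $t_0$,
\begin{equation}\label{Z2}
\partial_tZ+a\partial_xZ-\partial_x^2Z<F(-\partial_xZ)\qquad\text{where }Z>0.
\end{equation}
At such points $\eta q\leq1$, so $|\partial_xZ|^2\leq C\eta^2q^{3/2}\leq Ct^{-1/2}$ and \eqref{Flarge} applies. If $q\leq t$, the right side of \eqref{Z1} is negative, while $F(-\partial_xZ)\geq0$. If $q>t$, then $|x|>1$ and $N(q)\geq N(t)$, so
$$F(-\partial_xZ)\geq2\psi(\log t)^2\eta^2qN(q)\geq2\eta q/t.$$
This proves \eqref{Z2}.

Choose $V_0\in\mathcal C_c^\infty$ with $V_0\geq\max(Z(t_0),0)$. As the equation is autonomous, we may start at time $t_0$ with $u(t_0)=-V_0'$. The solution is bounded by \eqref{bounded}. The function $V(t,x)=\int_x^\infty u(t,y)\,dy$ is bounded, and by parabolic regularity it is a classical solution of
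$$\partial_tV+a\partial_xV-\partial_x^2V=F(-\partial_xV).$$
Since $|F(p)|\leq C|p|$, the maximum principle gives $V\geq0$.

Suppose that $Z-V$ is positive somewhere in $[t_0,T]\times\R$. As $Z\to-\infty$ for $|x|\to\infty$, it has a positive maximum, attained at some $t>t_0$. At this point $Z>0$, $\partial_xZ=\partial_xV$, $\partial_x^2Z\leq\partial_x^2V$ and $\partial_tZ\geq\partial_tV$, which contradicts \eqref{Z2}. Hence
$$\|u(t)\|_1\geq V(t,0)\geq Z(t,0)\longrightarrow\tfrac12.\qedhere$$
\end{proof}

\section{Perspectives}

Under \eqref{H}, $L^1$-stability is reduced to a linear question, so every Liouville theorem for $\Delta+a\cdot\nabla$ with bounded $a$ gives a nonlinear stability theorem for large data. Two points are left open here.

First, theorem \ref{sharp} is one-dimensional. We expect similar examples for $d\geq2$, with a drift that confines the mass near a line, but we have not constructed them.

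Second, proposition \ref{inter} uses the fact that the upper and lower Gaussian bounds have nearly the same exponent. We do not know whether it holds when $\Delta$ is replaced by a uniformly elliptic operator with measurable coefficients.

\end{document}
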